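\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,bm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ai}{\alpha^{\rm i}}
\newcommand{\af}{\alpha^{\rm f}}

\begin{document}

\title{The second law for excess work far from equilibrium and its uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mean excess work of a quasistatic transition between nonequilibrium steady states (NESSs) is the line integral of a vector potential, which is determined by a response function. Far from equilibrium this potential is not a gradient, and the mean excess work obeys no second law. We extend the expression from the mean to every statistic of the work $W$ that is monotone and additive, and we find all statistics for which the vector potential is always a gradient. For the statistic $-2\beta^{-1}\ln\langle e^{-\beta W/2}\rangle$ we prove an exact Clausius inequality, which becomes an equality in the quasistatic limit. It holds at any speed and at any distance from equilibrium, and it involves only the distribution of the work. We also prove that no other statistic gives a second law, apart from mixtures with the Jarzynski average, whose excess work does not depend on the protocol. The results hold for finite Markov jump processes and secular quantum master equations with local detailed balance.
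\end{abstract}

\section{Introduction}

The second law for isothermal operations has three features. The work is never smaller than the change in the free energy (Clausius inequality). The two agree for quasistatic operations (Clausius equality). Finally, both statements can be tested without knowledge of the microscopic state. Whether all three can be kept for operations on a nonequilibrium steady state (NESS) is a basic question of steady state thermodynamics (SST).

Since a NESS consumes work at a constant rate, SST deals with the excess work, which remains after the steady consumption is subtracted at each instant \cite{Landauer,OonoPaniconi}. Near equilibrium its mean satisfies the Clausius equality approximately \cite{KNST08,SaitoTasaki}. Far from equilibrium it is a path-dependent line integral of a vector potential \cite{SagawaHayakawa,YSSH}, and the curvature of such potentials is still an active subject \cite{Bittner}. Yuge \cite{Yuge} expressed the vector potential through the linear response function of the NESS, which made it a measurable quantity. He also raised the problem of examining the definition of the excess work from this macroscopic viewpoint.

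Other definitions give exact Clausius relations \cite{HatanoSasa,Bertini,MaesNetocny} (see Ref.~\cite{Nagase} for a recent development), but the terms they subtract require microscopic information. Komatsu, Nakagawa, Sasa, and Tasaki \cite{KNST15} stressed this dichotomy: the exact schemes are not directly observable, whereas their observable scheme has error terms. Exact Jarzynski-type equalities in terms of work and heat do exist \cite{KNST15,Nakagawa}, but they compare a protocol with its reverse. The resulting bound on the work depends on the reversed protocol and is not the change in a state function \cite{Nakagawa}.

In this paper we keep the original subtraction of Ref.~\cite{OonoPaniconi} and ask instead which statistic of the fluctuating work should enter it. We treat all monotone additive statistics \cite{MPST}, of which the mean is one. We extend the response formula of Ref.~\cite{Yuge} to all of them, with an error bound, and classify those that satisfy the Clausius equality. We then show that $-2\beta^{-1}\ln\langle e^{-\beta W/2}\rangle$ has all three features of the second law, and that it is essentially the only statistic that does.

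Several ingredients are known. The geometric phase of generating functions is due to Refs.~\cite{SinitsynNemenman,SagawaHayakawa}. The special role of the exponent $1/2$ comes from the fluctuation symmetry \cite{LebowitzSpohn,JPW}. It was used for NESSs in Refs.~\cite{KNST09,KNST15,Nakagawa}, and it underlies the conditional reversibility of Ref.~\cite{BonancaJarzynski}. The quasistatic equality at this single exponent is closely related to the forward--reverse equalities just mentioned. Exponential averages of work have been studied as certainty equivalents in equilibrium settings \cite{Ducuara,Arcos}, and a Clausius inequality for the excess growth of populations was given in Ref.~\cite{Sughiyama}. To our knowledge, the inequality for the excess work and the two classifications below are new.

\section{Setup}

A finite-dimensional system S, with Hamiltonian $\hat H$ and particle number $\hat N$, is coupled to reservoirs with a common inverse temperature $\beta$ and chemical potentials $\mu_i$. The control parameters $\alpha=(\alpha_1,\alpha_2,\dots)$ range over an open set. They may include the $\mu_i$, the couplings, and parameters of $\hat H$. The state obeys the quantum master equation (QME) $\partial_t\hat\rho=(\mathcal V+\mathcal D)\hat\rho$ \cite{BreuerPetruccione}, where
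\begin{align}
\mathcal V\hat X=\frac{[\hat H,\hat X]}{i\hbar},\qquad
\mathcal D\hat X=\sum_a k_a\Bigl(\hat L_a\hat X\hat L_a^\dag-\frac12\{\hat L_a^\dag\hat L_a,\hat X\}\Bigr).
\label{QME}
\end{align}
The sum is finite, and Lamb shifts are neglected. We assume that all quantities are smooth in $\alpha$ and satisfy the following conditions.
\begin{itemize}
\item[(a)] \emph{Secular form.} Each channel $a$ belongs to one reservoir $i(a)$, and $[\hat H,\hat L_a]=\epsilon_a\hat L_a$, $[\hat N,\hat L_a]=n_a\hat L_a$. A jump in this channel releases the heat $q_a=\mu_{i(a)}n_a-\epsilon_a$.
\item[(b)] \emph{Local detailed balance.} The channels of each reservoir come in pairs $a,\bar a$ with $\hat L_{\bar a}=\hat L_a^\dag$ and $k_a=k_{\bar a}e^{\beta q_a}>0$.
\item[(c)] \emph{Irreducibility.} Only multiples of $\hat 1$ commute with all the $\hat L_a$.
\end{itemize}
The choice $\hat L_a=|y\rangle\langle x|$ gives any irreducible finite Markov jump process with local detailed balance. The biases $\mu_i-\mu_j$ are arbitrary.

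\subsection{Transition between NESSs}

A protocol is a piecewise continuous function $\alpha(t)$ equal to $\ai$ for $t\le0$ and to $\af$ for $t>\tau$. A run starts in the NESS at a time $t_0\le0$ and is stopped at time $t$. Its work $W[t_0,t]$ is the sum of the heats $q_a$ of all jumps plus the change in the energy of S, measured at the two ends. When $\hat H$ is fixed, this is the chemical work $\sum_i\int\mu_iI_i\,dt$ of Ref.~\cite{Yuge}, where $I_i$ is the particle current from reservoir $i$. It is then obtained by counting particles in the reservoirs. Since the rates are bounded, $W$ has finite exponential moments of all orders.

\subsection{Statistics of the work}

To state a second law we must assign one number to the distribution of $W$. We require that a constant work is assigned its own value, that a stochastically larger work is never assigned a smaller value, and that the values add for independent systems. Examples are
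\begin{align}
\langle W\rangle_s=-\frac1{s\beta}\ln\langle e^{-s\beta W}\rangle\quad(s\ne0),\qquad \langle W\rangle_0=\langle W\rangle .
\end{align}
Mu, Pomatto, Strack, and Tamuz \cite[Theorem 2]{MPST} proved that, on random variables with all exponential moments finite, the statistics with these three properties are exactly
\begin{align}
\langle W\rangle_m=\int\langle W\rangle_s\,dm(s),
\end{align}
where $m$ is a probability measure on $\mathbb R$ with compact support. Below, a superscript $(s)$ stands for $m=\delta_s$.

\section{Excess work}\label{sec:excess}

This section states the results. The proofs are in Sec.~\ref{sec:micro} and the appendices.

\subsection{General case}

For any $m$, we define the steady work flow and the work accumulated since $t=0$ by
\begin{align}
J^{(m)}(\alpha)&=\lim_{t\to\infty}t^{-1}\langle W[0,t]\rangle_m\qquad(\alpha\text{ fixed}),\\
G^{(m)}(t)&=\lim_{t_0\to-\infty}\bigl\{\langle W[t_0,t]\rangle_m-\langle W[t_0,0]\rangle_m\bigr\}.
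\end{align}
The excess work is
\begin{align}
W^{(m)}_{\rm ex}=\lim_{t\to\infty}\Bigl\{G^{(m)}(t)-\int_0^tdt'\,J^{(m)}\bigl(\alpha(t')\bigr)\Bigr\}.
\label{Wex}
\end{align}
We will see that all these limits exist. For $m=\delta_0$, Eq.~(\ref{Wex}) is the usual mean excess work. For every $m$ it is determined by work distributions alone.

Let $\chi^{(m)}_j(t)$ be the linear response to a small step $\alpha\to\alpha+\delta\alpha$ at $t=0$:
\begin{align}
G^{(m)}(t)=tJ^{(m)}(\alpha)+\sum_j\chi_j^{(m)}(t)\,\delta\alpha_j+O(\delta\alpha^2).
\end{align}
We write $\partial_j=\partial/\partial\alpha_j$.

\medskip\noindent
\textbf{(I) Response formula.} \emph{If a fixed smooth path $C$ is traversed in time $\tau$, i.e., $\alpha(t)=\tilde\alpha(t/\tau)$ with $\tilde\alpha$ smooth, then}
\begin{align}
W^{(m)}_{\rm ex}&=\int_C\bm A^{(m)}\cdot d\alpha+O(\tau^{-1}),\label{line}\\
A^{(m)}_j&=\lim_{t\to\infty}\bigl\{\chi^{(m)}_j(t)-t\,\partial_jJ^{(m)}\bigr\}.\label{response}
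\end{align}

For the mean and $\alpha=\mu$, we have $\chi_j(0+)=0$ and $\dot\chi_j=\langle I_j\rangle^{\rm ss}+\sum_i\mu_i\Psi_{ij}(t)$, where $\Psi_{ij}$ is the step response of $I_i$ to $\mu_j$. Equation~(\ref{response}) then becomes $A_j=\sum_i\mu_i\int_0^\infty dt\,[\Psi_{ij}(t)-\Psi_{ij}(\infty)]$, which is the main formula of Ref.~\cite{Yuge}.

\medskip\noindent
\textbf{(II) Clausius equality.} \emph{The potential $\bm A^{(m)}$ is a gradient for every system if and only if the signed measure}
\begin{align}
d\nu(s)=(1-s)\,dm(s)
\end{align}
\emph{is invariant under $s\to1-s$. In that case $m$ is concentrated on $(0,1]$.}

\medskip
In particular, any weight on the mean destroys the Clausius equality. Infinitely many other statistics satisfy it.

\subsection{Symmetric case}

The simplest statistic with a nonzero symmetric $\nu$ is $m=\delta_{1/2}$.

\medskip\noindent
\textbf{(III) Clausius inequality.} \emph{There is a state function $F(\alpha)$ with $A_j^{(1/2)}=\partial_jF$, and every protocol satisfies}
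\begin{align}
W^{(1/2)}_{\rm ex}\ \ge\ F(\af)-F(\ai)\equiv\Delta F .
\label{secondlaw}
\end{align}
\emph{Equality is reached in the quasistatic limit. More precisely, every protocol satisfies}
\begin{align}
W^{(1/2)}_{\rm ex}-\Delta F\ \ge\ \frac2\beta\,\frac{\theta^2}{2+\kappa\tau}.
\label{speed}
\end{align}

Here $\theta\in[0,\pi/2)$ depends only on the two end points, and $\kappa$ is a rate defined in Eq.~(\ref{kappa}). Both $\Delta F$ and $\theta$ can be measured with two sudden quenches, since $\ai\to\af$ and $\af\to\ai$ give
\begin{align}
W_{\rm ex}^{(1/2)}=\pm\Delta F-2\beta^{-1}\ln\cos\theta ,
\label{quench}
\end{align}
respectively. If $\theta>0$, Eqs.~(\ref{line}) and (\ref{speed}) show that the dissipation of a slow protocol is exactly of order $1/\tau$.

Suppose that all $\mu_i$ vanish throughout the protocol. (A common constant chemical potential can be absorbed into $\hat H$.) Then $F$ equals $F_{\rm eq}=-\beta^{-1}\ln\Tr\, e^{-\beta\hat H}$, and no work is done at fixed $\alpha$. Equation~(\ref{secondlaw}) and Jensen's inequality give $\langle W\rangle\ge\langle W\rangle_{1/2}\ge\Delta F_{\rm eq}$, so the ordinary second law is recovered.

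The subtracted flow has a direct meaning. In a NESS with $J^{(1/2)}>0$, the probability that no net work has been consumed decays with the exact exponential rate $\beta J^{(1/2)}/2$. Under any driving within a compact set of parameters,
\begin{align}
{\rm Prob}\bigl(W[0,t]\le0\bigr)\le c\,\exp\Bigl[-\frac\beta2\int_0^tdt'\,J^{(1/2)}\bigl(\alpha(t')\bigr)\Bigr],
\label{tail}
\end{align}
where $c$ depends only on that set. On the exponential scale, therefore, driving cannot make a gain of work more likely than the static rates allow.

\subsection{Uniqueness}

For the Jarzynski average $m=\delta_1$ \cite{Jarzynski}, we will find $W^{(1)}_{\rm ex}=\Delta F_{\rm eq}$ for every protocol. This statistic satisfies a second law trivially and does not detect irreversibility.

\medskip\noindent
\textbf{(IV) Uniqueness.} \emph{The following statements are equivalent.}
\begin{enumerate}
\item \emph{Every system has a state function $F^{(m)}$ such that $W^{(m)}_{\rm ex}\ge\Delta F^{(m)}$ for all protocols.}
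\item \emph{For every single-level quantum dot between two reservoirs, $W^{(m)}_{\rm ex}\ge0$ for all cyclic changes of the two chemical potentials.}
\item \emph{$m=p\,\delta_{1/2}+(1-p)\,\delta_1$ for some $p\in[0,1]$.}
\end{enumerate}

For these statistics, $F^{(m)}=pF+(1-p)F_{\rm eq}$, and the inequality is Eq.~(\ref{secondlaw}) multiplied by $p$. Within this class of statistics, Eq.~(\ref{secondlaw}) is thus the only nontrivial second law for the excess work.

Condition (a) cannot be omitted. Appendix~\ref{app:coherent} shows that, once nonsecular coherent tunneling is admitted, only the trivial case $p=0$ survives.

\section{Connection to microscopic physics}\label{sec:micro}

We use the inner product $(\hat X,\hat Y)=\Tr\,\hat X^\dag\hat Y$ and its norm. Let $\mathcal D_s$ be $\mathcal D$ with each term $\hat L_a\hat X\hat L_a^\dag$ multiplied by $e^{-s\beta q_a}$, and put $\mathcal K_s=\mathcal V+\mathcal D_s$. These superoperators satisfy
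\begin{align}
\mathcal V^\dag=-\mathcal V,\qquad[\mathcal V,\mathcal D_s]=0,\qquad\mathcal D_s^\dag=\mathcal D_{1-s}.
\label{sym}
\end{align}
The second relation holds because, by (a), the free evolution multiplies each $\hat L_a$ by a phase. The third follows by exchanging $a$ and $\bar a$, since $q_{\bar a}=-q_a$ and (b) give $k_{\bar a}e^{-s\beta q_{\bar a}}=k_ae^{-(1-s)\beta q_a}$.

By (b) and (c), the $\hat L_a$ generate the full matrix algebra. The Perron--Frobenius theorem for completely positive semigroups therefore applies for real $s$ (Ref.~\cite{EHK} and Theorems 2.1--2.3 of Ref.~\cite{JPW}). It states that $\mathcal D_s$ has a simple real eigenvalue $\lambda_s$ with positive definite right and left eigenvectors $\hat r_s$ and $\hat\ell_s$, and that all other eigenvalues have smaller real parts. We normalize the eigenvectors by
\begin{align}
\Tr\bigl[e^{-s\beta\hat H}\hat r_s\bigr]=1,\qquad(\hat\ell_s,\hat r_s)=1 .
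\label{norm}
\end{align}
Since $\mathcal V$ commutes with $\mathcal D_s$, $\mathcal V\hat r_s$ is proportional to $\hat r_s$. It is also traceless, so it vanishes. Likewise $\mathcal V\hat\ell_s=0$. As $e^{\mathcal Vt}$ is unitary, it follows that
\begin{align}
e^{(\mathcal K_s-\lambda_s)t}\hat X\to\hat r_s\,(\hat\ell_s,\hat X)
\label{relax}
\end{align}
exponentially fast. In particular, the NESS $\hat\rho_{\rm ss}=\hat r_0$ is unique and commutes with $\hat H$. The last relation in Eq.~(\ref{sym}) gives
\begin{align}
\lambda_s=\lambda_{1-s},\qquad\hat\ell_s=\hat r_{1-s}/(\hat r_{1-s},\hat r_s).
\label{dual}
\end{align}

\paragraph{Expression of the excess work.}
Let $\mathcal U_s(t,t_0)$ be the propagator of $\mathcal K_s(\alpha(t))$. The full counting statistics \cite{EHM} gives
\begin{align}
\langle e^{-s\beta W[t_0,t]}\rangle=\Tr\Bigl[e^{-s\beta\hat H(t)}\,\mathcal U_s(t,t_0)\bigl(e^{s\beta\hat H(t_0)}\hat\rho_{\rm ss}\bigr)\Bigr].
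\label{FCS}
\end{align}
From Eqs.~(\ref{norm}) and (\ref{relax}) we obtain $J^{(s)}=-\lambda_s/(s\beta)$ and
\begin{align}
e^{-s\beta G^{(s)}(t)}=\Tr\bigl[e^{-s\beta\hat H(t)}\,\mathcal U_s(t,0)\,\hat r_s(\ai)\bigr].
\label{G}
\end{align}
Let $\tilde{\mathcal U}_s(t)$ be the propagator of $\mathcal K_s-\lambda_s$ from $0$ to $t$. Applying Eq.~(\ref{relax}) again at $\af$, we find
\begin{align}
e^{-s\beta W^{(s)}_{\rm ex}}=\bigl(\hat\ell_s(\af),\,\tilde{\mathcal U}_s(\tau)\,\hat r_s(\ai)\bigr).
\label{master}
\end{align}
Appendix~\ref{app:limits} shows that these limits, and those below, are uniform in $s$ on compact intervals, including $s=0$. Hence every quantity labeled by $m$ is the integral over $m$ of the same quantity labeled by $s$.

At $s=1$ we have $\mathcal K_1\hat1=0$, because $\mathcal D_1=\mathcal D_0^\dag$. Thus $\lambda_1=0$ and $\hat r_1=e^{\beta F_{\rm eq}}\hat1$, and Eq.~(\ref{master}) gives $W^{(1)}_{\rm ex}=\Delta F_{\rm eq}$.

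\paragraph{Proof of (I).}
Consider a step from $\alpha$ to $\alpha'=\alpha+\delta\alpha$. In Eq.~(\ref{G}) we write $\hat r_s(\alpha)=\hat r_s(\alpha')-\sum_j\partial_j\hat r_s\,\delta\alpha_j+O(\delta\alpha^2)$. The first term contributes exactly $e^{\lambda_s(\alpha')t}$, and therefore
\begin{align*}
\chi^{(s)}_j(t)-t\,\partial_jJ^{(s)}=\frac1{s\beta}\Tr\bigl[e^{-s\beta\hat H}e^{(\mathcal K_s-\lambda_s)t}\partial_j\hat r_s\bigr].
\end{align*}
By Eq.~(\ref{relax}) this converges to
\begin{align}
A_j^{(s)}=\frac1{s\beta}(\hat\ell_s,\partial_j\hat r_s).
\label{Amicro}
\end{align}
For a slow protocol, Appendix~\ref{app:limits} shows that the right-hand side of Eq.~(\ref{master}) is $\exp[-\int_C(\hat\ell_s,d\hat r_s)]+O(\tau^{-1})$. This proves Eq.~(\ref{line}).

\paragraph{Proof of (II).}
Equations~(\ref{dual}) and (\ref{Amicro}) give
\begin{align}
sA_j^{(s)}+(1-s)A_j^{(1-s)}=\beta^{-1}\partial_j\ln(\hat r_s,\hat r_{1-s}).
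\label{pair}
\end{align}
Suppose that $\nu$ is symmetric. It is nonnegative on $s\le0$ and nonpositive on $s\ge1$. The reflection exchanges these two sets, so $\nu$ vanishes on both, and $m$ is concentrated on $(0,1]$. The symmetry also gives
\begin{align*}
\int_{(0,1)}\frac{dm}{s}=\int_{(0,1)}\Bigl(\frac1s+\frac1{1-s}\Bigr)d\nu=2m\bigl((0,1)\bigr)<\infty .
\end{align*}
We may therefore write $A^{(s)}_jdm=sA^{(s)}_j\,d\nu/[s(1-s)]$ on $(0,1)$ and symmetrize with Eq.~(\ref{pair}). The result is
\begin{align*}
A_j^{(m)}=\partial_j\Bigl[m(\{1\})F_{\rm eq}+\frac1{2\beta}\int_{(0,1)}\ln(\hat r_s,\hat r_{1-s})\,\frac{dm(s)}s\Bigr].
\end{align*}
The converse is proved in Appendix~\ref{app:dot}, using quantum dots only.

\paragraph{Proof of (III).}
By Eq.~(\ref{sym}), $\mathcal D_{1/2}$ is self-adjoint, so that $\lambda_{1/2}-\mathcal D_{1/2}\ge0$. Let $\hat\psi=\hat r_{1/2}/\|\hat r_{1/2}\|$ and define
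\begin{align}
F(\alpha)=-\frac2\beta\ln\Tr\bigl[e^{-\beta\hat H/2}\hat\psi\bigr].
\label{F}
\end{align}
Then $\hat r_{1/2}=e^{\beta F/2}\hat\psi$ and $\hat\ell_{1/2}=e^{-\beta F/2}\hat\psi$. Equation~(\ref{Amicro}) gives $A^{(1/2)}_j=\partial_jF$, so the quasistatic equality follows from (I). Equation~(\ref{master}) becomes
\begin{align}
W^{(1/2)}_{\rm ex}-\Delta F=-\frac2\beta\ln\bigl(\hat\psi(\af),\hat v(\tau)\bigr),\qquad\hat v(t)=\tilde{\mathcal U}_{1/2}(t)\,\hat\psi(\ai).
\label{diss}
\end{align}
The operator $\hat v(t)$ is positive. Since $\mathcal V$ is anti-self-adjoint,
\begin{align}
\frac d{dt}\|\hat v\|^2=-2\bigl(\hat v,(\lambda_{1/2}-\mathcal D_{1/2})\hat v\bigr)\le0 .
\label{contract}
\end{align}
Thus $\|\hat v(\tau)\|\le1$, and the Cauchy--Schwarz inequality in Eq.~(\ref{diss}) proves Eq.~(\ref{secondlaw}). The estimate (\ref{contract}) is the standard bound on the growth of a linear system by its symmetric part (see, e.g., Ref.~\cite{MierSurvey}). It is tight here because the symmetric part has the same leading eigenvalue and eigenvector as the full generator.

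Next, define $\cos\theta=(\hat\psi(\af),\hat\psi(\ai))$. Equation~(\ref{quench}) is then Eq.~(\ref{diss}) at $\tau=0$. Let $\kappa$ be the smallest constant such that, for all $\hat X$ and all $\alpha$ on the protocol,
\begin{align}
\|(\mathcal K_{1/2}-\lambda_{1/2})\hat X\|^2\le\kappa\,\bigl(\hat X,(\lambda_{1/2}-\mathcal D_{1/2})\hat X\bigr).
\label{kappa}
\end{align}
It is finite, because both sides depend only on the component of $\hat X$ orthogonal to $\hat\psi$, where the right-hand side is positive definite.

The unit vector $\hat u=\hat v/\|\hat v\|$ moves with speed at most $\|(\mathcal K_{1/2}-\lambda_{1/2})\hat u\|$. By Eqs.~(\ref{contract}) and (\ref{kappa}), the length $\Lambda$ of its path satisfies $\Lambda^2\le-\kappa\tau\ln\|\hat v(\tau)\|$. Let $\varphi$ be the angle between $\hat u(\tau)$ and $\hat\psi(\af)$, so that $\theta\le\Lambda+\varphi$. Then
\begin{align*}
\frac\beta2\bigl(W^{(1/2)}_{\rm ex}-\Delta F\bigr)=-\ln\|\hat v(\tau)\|-\ln\cos\varphi
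\ge\frac{\Lambda^2}{\kappa\tau}+\frac{\varphi^2}2\ge\frac{\theta^2}{\kappa\tau+2},
\end{align*}
which is Eq.~(\ref{speed}).

To compare $F$ with $F_{\rm eq}$, put $\hat\psi_{\rm eq}=e^{\beta(F_{\rm eq}-\hat H)/2}$. This is a unit vector, and $F-F_{\rm eq}=-2\beta^{-1}\ln(\hat\psi_{\rm eq},\hat\psi)\ge0$. If all $\mu_i=0$, the gain term of channel $a$ in $\mathcal D_{1/2}\hat\psi_{\rm eq}$ cancels the loss term of channel $\bar a$. Hence $\hat\psi=\hat\psi_{\rm eq}$ and $F=F_{\rm eq}$ in this case, and $F-F_{\rm eq}=O(\mu^2)$ nearby.

The estimate (\ref{contract}) holds for any initial vector. Using it in Eq.~(\ref{FCS}) gives
\begin{align*}
\langle e^{-\beta W[0,t]/2}\rangle\le\|e^{-\beta\hat H(t)/2}\|\,\|e^{\beta\hat H(0)/2}\hat\rho_{\rm ss}\|\,\exp\int_0^tdt'\,\lambda_{1/2},
\end{align*}
and Markov's inequality gives Eq.~(\ref{tail}). At fixed $\alpha$, the function $\lambda_s$ is analytic, convex, and symmetric about $s=1/2$, with $\lambda_0=0$. If $\lambda_{1/2}<0$, its slope takes both signs. By the G\"artner--Ellis theorem, the rate function of $W/t$ is then continuous at $0$, where it equals $-\min_s\lambda_s=\beta J^{(1/2)}/2$. Thus the exponent in Eq.~(\ref{tail}) is exact for a NESS.

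\paragraph{Proof of (IV).}
Statement 3 implies statement 1 by (III) and $W^{(1)}_{\rm ex}=\Delta F_{\rm eq}$. Statement 1 obviously implies statement 2.

Now assume statement 2. Traversing a closed loop slowly in both directions shows, by (I), that $\bm A^{(m)}$ is a gradient for every dot. By Appendix~\ref{app:dot}, $\nu$ is then symmetric, so $m$ is concentrated on $(0,1]$. The same appendix gives a cyclic protocol for which $W^{(s)}_{\rm ex}=0$ at $s=1/2$ and $s=1$, and $W^{(s)}_{\rm ex}<0$ for all other $s>0$. The condition $\int W^{(s)}_{\rm ex}dm\ge0$ then forces statement 3.

\section{Concluding remarks}

We have extended the response formula for the excess work to all monotone additive statistics, and we have determined which of them obey the Clausius equality and the Clausius inequality. The second law (\ref{secondlaw}) is exact far from equilibrium and needs neither the steady-state distribution nor a reversed protocol. We close with three remarks.

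First, the proof of (III) used the heat only through the relation $k_a=k_{\bar a}e^{\sigma_a}$, with $\sigma_a=\beta q_a$. It therefore also covers reservoirs at different and time-dependent temperatures. We replace $\beta W$ by the entropy $\sigma=\sum\sigma_a$ given to the reservoirs and omit the factors $e^{\pm s\beta\hat H}$. The same steps give $\sigma^{(1/2)}_{\rm ex}\ge-\Delta S$, with equality in the quasistatic limit. Here $S=2\ln\Tr\,\hat\psi$ is the R\'enyi entropy of order $1/2$ of the state $\hat\psi^2$.

Second, the exactness has a cost in sampling. At fixed parameters the relative variance of $e^{-\beta W/2}$ grows as $\exp(\beta J^{(1/2)}t)$. Like the Jarzynski equality, the relation is therefore suited to small systems, such as quantum dots with single-electron counting. Result (IV) shows that no other monotone additive statistic can replace it.

Third, although the statements involve only the work, their proofs use the Markov structure and conditions (a)--(c). In this respect they are less general than the phenomenological derivation for the mean in Ref.~\cite{Yuge}. Appendix~\ref{app:coherent} shows that some such restriction is necessary. A second law for coherent transport would need a different subtraction or a restricted set of operations.

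\appendix

\section{Long-time and quasistatic limits}\label{app:limits}

Fix a compact interval $I$ that contains $0$ and the support of $m$, and a compact set of parameters that contains the protocol. The generator $\mathcal K_s$ is entire in $s$, and for real $s$ the eigenvalue $\lambda_s$ is simple and separated from the rest of the spectrum. By analytic perturbation theory and compactness, $\lambda_s$, $\hat r_s$, and the linear functional $(\hat\ell_s,\cdot)$ extend holomorphically to a complex neighborhood of $I$ and are smooth in $\alpha$. Put $\mathcal M=\mathcal K_s-\lambda_s$ and $\mathcal Q=1-\hat r_s(\hat\ell_s,\cdot)$. If the neighborhood is small enough, $e^{\mathcal Mt}\mathcal Q$ decays exponentially, uniformly in $s$ and $\alpha$.

Consider a slow protocol. We put $x=t/\tau$, denote $d/dx$ by a prime, and drop the index $s$. We must solve $\hat v'=\tau\mathcal M\hat v$ with $\hat v(0)=\hat r(0)$. The norms
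\begin{align*}
\|\hat X\|_x^2=|(\hat\ell,\hat X)|^2+\int_0^\infty dt\,\|e^{\mathcal Mt}\mathcal Q\hat X\|^2
\end{align*}
are smooth in $x$ and uniformly equivalent to $\|\hat X\|$. Each of them is nonincreasing under the frozen flow $e^{\mathcal M(x)t}$. Hence every solution satisfies $(\|\hat v\|_x^2)'\le{\rm const}\cdot\|\hat v\|_x^2$, and the propagator is bounded uniformly in $\tau$.

Let $c(x)=\exp[-\int_0^xdx'\,(\hat\ell,\hat r')]$. Then $(\hat\ell,(c\hat r)')=0$, so the equation $\mathcal M\hat w=(c\hat r)'$ has a smooth solution in the range of $\mathcal Q$. The function $\hat y=c\hat r+\hat w/\tau$ satisfies
\begin{align*}
\hat y'-\tau\mathcal M\hat y=\hat w'/\tau,\qquad\hat y(0)-\hat v(0)=\hat w(0)/\tau .
\end{align*}
Duhamel's formula gives $\hat v(1)=c(1)\hat r(1)+O(\tau^{-1})$, uniformly in the complex neighborhood. This is the estimate used in the proof of (I).

It remains to justify the division by $s$. Each limit in Sec.~\ref{sec:micro} is the uniform convergence of holomorphic functions $Z_k(s)$ to a function $Z(s)$ that is positive on $I$, with $Z_k(0)=Z(0)=1$. On a smaller neighborhood, $\ln Z_k-\ln Z$ is holomorphic, tends to zero at the same rate, and vanishes at $s=0$. By Cauchy's estimate, $s^{-1}(\ln Z_k-\ln Z)$ tends to zero at that rate uniformly on $I$. The same argument applies to the trace above Eq.~(\ref{Amicro}), which vanishes at $s=0$.

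\section{Single-level quantum dot}\label{app:dot}

Let $\beta=1$ and $\hat H=0$, and let the dot be empty or singly occupied. Reservoir $i=1,2$ fills it at the rate $\Gamma_if(\mu_i)$ and empties it at the rate $\Gamma_i[1-f(\mu_i)]$, where $f(\mu)=1/(1+e^{-\mu})$. The couplings $\Gamma_i$ are fixed, and $\alpha=(\mu_1,\mu_2)$. We define $u=1/2-s$, $\gamma_i=\Gamma_i/[2\cosh(\mu_i/2)]$, and
\begin{align*}
P=\sum_i\gamma_i\cosh u\mu_i,\qquad Q=\sum_i\gamma_i\sinh u\mu_i,\qquad D=\sum_i\gamma_i\sinh\frac{\mu_i}2 .
\end{align*}
On the populations (empty, occupied), the generator is
\begin{align*}
\mathcal K_s=-\frac{\Gamma_1+\Gamma_2}2+\begin{pmatrix}-D&P-Q\\P+Q&D\end{pmatrix}.
\end{align*}
Its eigenvalues are $-(\Gamma_1+\Gamma_2)/2\pm R$, with $R=\sqrt{D^2+P^2-Q^2}$. Put $\cos\vartheta=D/R$ with $0<\vartheta<\pi$, and $\tanh\eta=Q/P$. Up to reciprocal scalar factors, the leading eigenvectors are
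\begin{align*}
\hat r_s=\Bigl(e^{-\eta/2}\sin\frac\vartheta2,\ e^{\eta/2}\cos\frac\vartheta2\Bigr),\qquad
\hat\ell_s=\Bigl(e^{\eta/2}\sin\frac\vartheta2,\ e^{-\eta/2}\cos\frac\vartheta2\Bigr).
\end{align*}
Thus $(\hat\ell_s,d\hat r_s)=\frac12\cos\vartheta\,d\eta$ up to an exact form, and the curvature is
\begin{align}
\Omega^{(s)}\equiv\partial_1A^{(s)}_2-\partial_2A_1^{(s)}
=\frac1{2s}\Bigl[\partial_1\Bigl(\frac DR\Bigr)\partial_2\eta-\partial_2\Bigl(\frac DR\Bigr)\partial_1\eta\Bigr].
\label{curv}
\end{align}
The bracket vanishes at $s=0$, where $D/R=\tanh\eta$.

\paragraph{Necessity in (II).}
Take $\Gamma_1=2$ and $\Gamma_2=\varepsilon$, and evaluate Eq.~(\ref{curv}) at $(\mu_1,\mu_2)=(0,\mu)$. At this point $\partial_1\eta=u+O(\varepsilon)$ and $\partial_1(D/R)=1/2+O(\varepsilon)$. Along the line $\mu_1=0$,
\begin{align*}
\eta=\frac{\varepsilon\sinh u\mu}{2\cosh(\mu/2)}+O(\varepsilon^2),\qquad
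\frac DR=\frac{\varepsilon\sinh(\mu/2)}{2\cosh(\mu/2)}+O(\varepsilon^2).
\end{align*}
Therefore
\begin{align}
\Omega^{(s)}=\frac\varepsilon8\,\frac{d}{d\mu}\,\frac{\sinh u\mu-2u\sinh(\mu/2)}{s\cosh(\mu/2)}+O(\varepsilon^2).
\label{curvexp}
\end{align}
The error is uniform for $s$ in compact sets, because Eq.~(\ref{curv}) is jointly analytic in $s$ and $\varepsilon$ near $\varepsilon=0$. For the mean, the leading term is $-(\varepsilon/8)\tanh^2(\mu/2)$.

Suppose that $\int\Omega^{(s)}dm=0$ for all dots. We take the order $\varepsilon$ in Eq.~(\ref{curvexp}) and integrate from $\mu=0$. This gives, for all $\mu$,
\begin{align*}
\int\frac{\sinh u\mu-2u\sinh(\mu/2)}s\,dm(s)=0 .
\end{align*}
Now apply $d^2/d\mu^2-1/4$ and use $u^2-1/4=-s(1-s)$. The result is
\begin{align*}
\int\sinh\bigl[(\tfrac12-s)\mu\bigr]\,d\nu(s)=0 .
\end{align*}
All odd moments of $\nu$ about $s=1/2$ therefore vanish. A finite signed measure with compact support is determined by its moments, so $\nu$ equals its reflection.

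\paragraph{A cycle with negative excess work.}
Take $\mu=(2,-1)$ and $\Gamma_1\tanh1=\Gamma_2\tanh\frac12$. Then $D=0$ and $\gamma_2=2\gamma_1\cosh\frac12$, so that
\begin{align*}
Q=2\gamma_1\sinh u\,\bigl(\cosh u-\cosh\tfrac12\bigr).
\end{align*}
Hence $\eta=0$ only for $s=0$, $1/2$, and $1$.

We switch $\mu$ to $-\mu$, wait for a time $\tau>0$, and switch back. The reversal changes the sign of $Q$ and leaves $P$ and $D=0$ unchanged, so it transposes $\mathcal K_s$. (Switching between nonsymmetric matrices is a known source of instability in cooperative linear systems \cite{MierInstability}.) During the wait, $\tilde{\mathcal U}_s=\Pi+e^{-2R\tau}(1-\Pi)$ with $\Pi=\hat\ell_s(\hat r_s,\cdot)$. For the eigenvectors above, $(\hat\ell_s,\hat\ell_s)=(\hat r_s,\hat r_s)=\cosh\eta$. The scalar normalization factors cancel in a cycle, and Eq.~(\ref{master}) gives exactly
\begin{align}
W^{(s)}_{\rm ex}=-\frac1s\ln\Bigl[1+\bigl(1-e^{-2R\tau}\bigr)\sinh^2\eta\Bigr].
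\end{align}
This vanishes at $s=1/2$ and $s=1$, and it is negative for every other $s>0$.

\section{Coherent tunneling}\label{app:coherent}

Consider two sites of zero energy, each coupled to its own reservoir as in Appendix~\ref{app:dot}, with $\mu_1\ne\mu_2$. We replace $\mathcal V$ by $g\mathcal V'$, where
\begin{align*}
\mathcal V'\hat X=-i\bigl[\hat\sigma_1^+\hat\sigma_2^-+\hat\sigma_1^-\hat\sigma_2^+,\hat X\bigr]
\end{align*}
and $g\ne0$ is a control parameter. This is the usual local QME, in which the tunneling energy is neglected in heat and work. Conditions (b) and (c) hold, but $\mathcal V'$ does not commute with $\mathcal D_s$. The Perron--Frobenius theorem now applies directly to $\mathcal K_s$, and Eq.~(\ref{master}) holds with the leading eigenvalue and eigenvectors of $\mathcal K_s$.

The self-adjoint part $\mathcal D_{1/2}$ has the largest eigenvalue $0$, with the unit eigenvector $\hat\psi_*\propto e^{(\mu_1\hat N_1+\mu_2\hat N_2)/2}$. Since $\mu_1\ne\mu_2$, we have $\mathcal V'\hat\psi_*\ne0$. The leading eigenvalue $\lambda$ and eigenvector $\hat r$ of $\mathcal K_{1/2}$ satisfy $\lambda\|\hat r\|^2=(\hat r,\mathcal D_{1/2}\hat r)\le0$. Equality would require both $\hat r\propto\hat\psi_*$ and $\mathcal V'\hat\psi_*=0$, so $\lambda<0$. Conjugation by $(-1)^{\hat N_1}$ shows that $\lambda$ is the same for $g$ and $-g$.

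Now alternate between $g$ and $-g$ with equal dwell times during $[0,\tau]$, starting and ending at $g$. Fast switching suppresses the tunneling, as in Ref.~\cite{Grossmann}. Indeed, by the Lie--Trotter formula the propagator tends to $e^{\mathcal D_{1/2}\tau}$, so that
\begin{align*}
e^{-W^{(1/2)}_{\rm ex}/2}\ \to\ e^{|\lambda|\tau}\bigl(\hat\ell,e^{\mathcal D_{1/2}\tau}\hat r\bigr).
\end{align*}
For large $\tau$ the inner product tends to $(\hat\ell,\hat\psi_*)(\hat\psi_*,\hat r)>0$. Thus $W^{(1/2)}_{\rm ex}$ is unbounded below on cyclic protocols, whereas $W^{(1)}_{\rm ex}=0$ because $\mathcal K_1\hat1=0$. Together with (IV), this shows that $m=\delta_1$ is the only statistic whose excess work obeys a second law both for the quantum dots and for this model.

\end{document}
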